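# Exact Kagome supersolid of weakly coupled Bose-Fermi mixtures on the triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bosons coupled repulsively to spinless fermions on the triangular lattice at fermionic filling $3/4$. A Kagome supersolid was predicted there from a condensate ansatz with four Fourier modes. We remove the ansatz and treat the fermions exactly. In an explicit parameter window at weak coupling, we prove that the four Kagome states are the only minimizers of the zero-temperature Hartree energy among all condensate wave functions, on every sufficiently large even torus. This excludes stripes, domain walls, incommensurate order and phase separation. At large bosonic filling we obtain the correlations of the full quantum ground state, with errors uniform in the volume. We also prove that the Kagome pattern is the exact ground state of the weakly coupled triangular Falicov-Kimball model at fillings $1/4$ and $3/4$.

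## I. Introduction

A supersolid is a superfluid whose density breaks translation symmetry. In a Bose-Fermi mixture, the bosons can supply the phase coherence while a nested Fermi surface supplies the density wave. The standard lattice model is

$$H=-\sum_{\langle xy\rangle}\big(t_ff_x^\dagger f_y+t_bb_x^\dagger b_y+\text{h.c.}\big)+\frac{U_{bb}}2\sum_xn_x(n_x-1)+U_{bf}\sum_xn_xf^\dagger_xf_x,\tag{1}$$

with $n_x=b^\dagger_xb_x$. Büchler and Blatter proposed this mechanism for the square lattice [1]. It was later studied by dynamical and static mean-field methods [2–4].

Orth, Bergman and Le Hur [5] found that the triangular lattice at $n_f=3/4$ favors a Kagome pattern built from three nesting vectors. Their calculations keep four condensate modes. They also observed that the Lindhard function can peak slightly away from the nesting vectors, so states outside their ansatz are serious competitors.

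Exact results on such questions are scarce. For fermions coupled to static fields, checkerboard order is proved at all couplings on half-filled bipartite lattices, using particle-hole symmetry [6,7]. Other periodic ground states in two dimensions, including the triangular lattice, are known from strong-coupling expansions [8,9]. For the weakly coupled chain, periodic local minima were constructed in Ref. [10]. We know of no earlier proof that nesting produces an exactly periodic global minimizer in two dimensions at weak coupling without particle-hole symmetry. Here we give one.

In Sec. II we bound the exact fermionic energy from below by an effective bosonic interaction. All errors in this bound vanish on the Kagome states, which is what makes an exact conclusion possible. In Sec. III we state and prove the main theorem. Section IV treats quantum fluctuations and immobile bosons, and Sec. V concludes. The longer estimates are in the appendices.

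## II. Effective bosonic theory

### A. Definitions

We set $t_f=1$ and take $U_{bb},U_{bf}>0$, $t_b\ge0$. The lattice is a periodic rhombus of even side with $N$ sites. It holds $3N/4$ fermions and $n_bN$ bosons.

Let $e_1,e_2,e_3$ be nearest-neighbor vectors with sum zero, and put $k_a=k\cdot e_a$. The nesting vector $Q_a$ is defined by $e^{iQ_a\cdot e_a}=1$ and $e^{iQ_a\cdot e_b}=-1$ for $b\ne a$. We put $Q_0=0$. Measured from the Fermi level, the fermionic hopping matrix $h$ has dispersion

$$\xi(k)=-2-2\sum_a\cos k_a=-8C_1C_2C_3,\qquad C_a=\cos\frac{k_a}2 .$$

Its saddle points are $Q_1,Q_2,Q_3$. The Hartree energy of a condensate with $\sum_x|\psi_x|^2=n_bN$ is

$$\mathcal E(\psi)=t_b\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\frac{U_{bb}}2\sum_x|\psi_x|^4+\sum_{i\le3N/4}\epsilon_i\big(h+U_{bf}|\psi|^2\big),\tag{2}$$

where the $\epsilon_i$ are the eigenvalues in increasing order. Restricted to the modes $Q_0,\dots,Q_3$, this is the fermionic mean-field energy of Ref. [5]. We use the parameters

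$$V=U_{bf}n_b,\quad L=\ln\frac1V,\quad g=\frac{U_{bf}^2}{U_{bb}},\quad\kappa=\frac{gL^2}{8\pi^2},\quad\tau=\frac{8t_b}{n_bU_{bb}} .$$

In the notation of Ref. [5], $\tau=\tau_B$ and $\kappa=\lambda_{BF}L^2/6$. We fix $(\kappa,\tau)$ and take $V$ small, so that $\lambda_{BF}$ is small.

The proof uses a small exponent $0<\beta\le1/100$, the frequency $\Omega=V^{1-\beta}$, and the smallest even integer $\ell\ge\Omega^{-9/10}$. Constants $c,C$, and those hidden in $\lesssim$, do not depend on $V$, $N$ or $\beta$. The symbol $o(1)$ refers to $V\to0$ at fixed $\beta$. We always take $N$ large enough, depending on $V$. The logarithmic van Hove singularity then gives

$$\big[(\omega^2+h^2)^{-1}\big]_{xx}\lesssim L/\omega\qquad(\omega\ge V).\tag{3}$$

### B. Kagome states and their gap

Write $r=|\psi|^2/n_b$ and $\phi=r-1$. Let $\Lambda_0,\dots,\Lambda_3$ be the four sublattices of period two. The Kagome densities are

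$$r^j=1+d\,p^j,\qquad p^j_x=4\cdot1_{\Lambda_j}(x)-1=\sum_{a=1}^3\sigma^j_ae^{iQ_a\cdot x},$$

where the signs obey $\sigma^j_1\sigma^j_2\sigma^j_3=1$. We take $1/2\le d\le1$.

**Lemma 1.** *Let $\Delta=Vd$. The matrix $H_j=h+\Delta p^j$ has $3N/4$ eigenvalues $\le-\Delta$ and $N/4$ eigenvalues $\ge\Delta$.*

*Proof.* In momentum space $H_j$ splits into $4\times4$ blocks. For a suitable choice of phases, each block has diagonal entries $\xi_\alpha=\xi(k+Q_\alpha)$ and all off-diagonal entries equal to $\Delta$. By continuity we may take $k$ generic.

With $S_a=\sin(k_a/2)$ we have $\xi_a=8C_aS_bS_c$. Since $\xi_0+\xi_a=-8C_a^2$ for every $k$, at most one level is positive. The identity $\sum_a\tan(k_a/2)=\prod_a\tan(k_a/2)$ gives $\sum_\alpha1/\xi_\alpha=0$. So exactly one level, $\xi_+$, is positive.

The eigenvalues are $z-\Delta$, where $\sum_\alpha(z-\xi_\alpha)^{-1}=1/\Delta$. The left side decreases between its poles and vanishes at $z=0$. Hence three roots are negative, and the fourth exceeds $\xi_+$. If $\xi_+<2\Delta$, subadditivity of $y/(1+y)$, applied to $y=2\Delta/|\xi_\alpha|$ for the negative levels, gives

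$$\sum_\alpha\frac1{2\Delta-\xi_\alpha}\ge\frac1{2\Delta-\xi_+}+\frac1{2\Delta+\xi_+}\ge\frac1\Delta .$$

The fourth root is therefore always at least $2\Delta$. ∎

### C. Lindhard function

We regularize the susceptibility at the scale $\Omega$ and take it positive:

$$\chi(q)=\frac1N\sum_k\frac{\xi/E-\xi'/E'}{2(\xi-\xi')}.\tag{4}$$

Here $\xi=\xi(k)$, $\xi'=\xi(k+q)$, $E=\sqrt{\xi^2+\Omega^2}$ and $E'=\sqrt{\xi'^2+\Omega^2}$. We abbreviate $[t]=\min(1,|t|^2)$.

**Lemma 2.** *(a) $\chi(Q_a)=(1-\beta)^2L^2/8\pi^2+O(L)$.*

*(b) For fixed $\varepsilon>0$, $\chi(q)\le C_\varepsilon L$ outside the discs of radius $\varepsilon$ about $Q_1,Q_2,Q_3$.*

*(c) For $|q|$ below a fixed constant,*

$$\chi(Q_a)-\chi(Q_a+q)\ge cL^2[\ell q_a]+c[q_a/\Omega]-CL[\ell q]-o(1)[q/\Omega].$$

The proof is in Appendix A. By (c), the density wave at $Q_a$ is stiff along the single direction $e_a$. The negative terms allow for the incommensurate peak seen in Ref. [5].

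### D. Lower bound on the fermionic energy

Divide the torus into a grid of parallelograms with even sides between $\ell$ and $2\ell$. A *labeling* is a function $J(x)\in\{0,1,2,3\}$ that is constant on each of these blocks. Define

$$s_x=r_x^{J(x)},\qquad\delta=r-s,\qquad D=\max_{|z|\le1/\Omega}\#\{x:J(x)\ne J(x+z)\}.$$

Thus $s$ is a patchwork of Kagome domains and $D$ measures its walls. Put $E_f(r)=-\frac12\operatorname{Tr}|h+V\phi|$ and $\phi^0=r^0-1$.

**Proposition 3.** *There is a continuous function $\eta(d)$, with $|\eta|\le(C\beta+o(1))L^2$, such that for every density $r$ of mean one and every labeling,*

$$\frac{E_f(r)-E_f(r^0)}{V^2}\ge-\tfrac12\langle\phi,\chi\phi\rangle+\tfrac12\langle\phi^0,\chi\phi^0\rangle+\eta\langle s-1,\delta\rangle-(C\beta+o(1))L^2\|\delta\|^2-o(1)D .$$

The proof is in Appendix B. It assumes no pointwise bound on $r$.

## III. Phase diagram and rigidity of the Kagome supersolid

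### A. Landau function

For four sublattice densities $\rho\in[0,\infty)^4$, the leading energy per site, in units of $V^2/g$, is

$$e(\rho)=\tfrac12\langle\rho^2\rangle-\tfrac\kappa2\operatorname{Var}\rho+\tau\operatorname{Var}\sqrt\rho .$$

Means and variances are taken over the four entries. Let $\mathcal R$ be the set of $(\kappa,\tau)$ such that, for some $\zeta\in(1/3,1]$,

$$0<\kappa-1<\frac{3\zeta-1}{3\zeta(1+\zeta)},\qquad\tau=2(\kappa-1)\frac{(1-\zeta^2)(1+3\zeta)}{1+3\zeta^2}.\tag{5}$$

The last fraction decreases strictly in $\zeta$. So $\zeta$ is a continuous function of $(\kappa,\tau)$, and $\mathcal R$ is open in the half-plane $\tau\ge0$. We set

$$d(\kappa,\tau)=\frac{2\zeta(1+\zeta)}{1+3\zeta^2}\in(2/3,1].$$

**Lemma 4.** *Let $(\kappa,\tau)\in\mathcal R$ and $d=d(\kappa,\tau)$. For some $\nu$, and a locally uniform $c>0$,*

$$e(\rho)-e(r^0)-\nu(\langle\rho\rangle-1)\ge c\min_j|\rho-r^j|^2\quad\text{for all }\rho.$$

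The proof is in Appendix C.

### B. Main result

**Theorem.** *Fix $(\kappa,\tau)\in\mathcal R$. For all sufficiently small $V$ and all $N\ge N_0(V)$, there is a number $d$ such that the minimizing densities of (2) are exactly $r^0,r^1,r^2,r^3$. Moreover:*

1. *If $\tau>0$, then $d<1$ and the minimizers are $\psi=e^{i\theta}\sqrt{n_br^j}$ with constant $\theta$. If $\tau=0$, then $d=1$.*
2. *$d\to d(\kappa,\tau)$ as $V\to0$, and the fermionic gap is at least $2Vd$.*
3. *For small fixed $\beta$, every $\psi$ admits a labeling with*

$$\mathcal E(\psi)-\min\mathcal E\ge cV^2\big(L^2\|\delta\|^2+D\big).\tag{6}$$

For example, $\zeta=1/2$ gives the segment $\tau=15(\kappa-1)/7$, $1<\kappa<11/9$. There the bosonic density tends to $n_b/7$ on the Kagome sites and to $25n_b/7$ on the others.

At small $\tau$, the region $\mathcal R$ extends from $\kappa\simeq1+3\tau/8$ to $\kappa\simeq4/3$. The upper value matches the stability limit of Ref. [5]. The onset criterion of that work, evaluated with the same susceptibility, gives $\kappa\simeq1+\tau/2$, so the supersolid sets in earlier than it predicts.

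### C. Rigidity

Consider the effective functional

$$\mathcal M_{g',\tau'}(r)=\frac{\tau'}8\sum_{\langle xy\rangle}(\sqrt{r_x}-\sqrt{r_y})^2+\frac12\|r\|^2-\frac{g'}2\langle\phi,\chi\phi\rangle,$$

and put $\kappa'=g'\chi(Q_1)$.

**Proposition 5.** *There are $c>0$ and a neighborhood of $(\kappa,\tau)$, both independent of $\beta$, with the following property for small $V$. Let $(\kappa',\tau')$ lie in the neighborhood, with $\tau'=0$ if $\tau=0$, and let $d=d(\kappa',\tau')$. Then every $r\ge0$ of mean one admits a labeling with*

$$\mathcal M_{g',\tau'}(r)-\mathcal M_{g',\tau'}(r^0)\ge c\big(\|\delta\|^2+L^{-2}D\big).$$

The proof is in Appendix D. Each sign $\sigma_a$ is stiff in only one direction, but the bosons impose $\sigma_1\sigma_2\sigma_3=1$. This constraint turns three one-dimensional stiffnesses into two-dimensional rigidity.

### D. Proof of the theorem

Replacing $\psi$ by $|\psi|$ does not raise (2). Up to a constant, the fermionic term in (2) is at least $E_f(r)$. By Lemma 1, equality holds at $r^j$. We insert Proposition 3 and use

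$$2\langle s-1,\delta\rangle=\|r\|^2-\|r^0\|^2-\|\delta\|^2 .$$

With $g'=g/(1+g\eta)$ and $\tau'=\tau/(1+g\eta)$, this gives

$$\frac g{V^2}\Big(\mathcal E(\psi)-\mathcal E(\sqrt{n_br^0})\Big)\ge(1+g\eta)\big(\mathcal M_{g',\tau'}(r)-\mathcal M_{g',\tau'}(r^0)\big)-(C\beta+o(1))\|\delta\|^2-o(L^{-2})D .$$

By Lemma 2(a), $(\kappa',\tau')$ is within $C\beta+o(1)$ of $(\kappa,\tau)$. It depends continuously on $d$. Hence $d\mapsto d(\kappa',\tau')$ is a continuous map of $[1/2,1]$ into itself, and we take $d$ to be a fixed point.

Proposition 5 now applies. Choosing first $\beta$ and then $V$ small gives (6).

At a minimizer $\delta=0$ and $D=0$, so $r=r^j$ for some $j$. All four densities occur, by translation symmetry. If $\tau=0$, the fixed point is $d=1$. If $\tau>0$, then $d<1$, so $\psi$ has no zeros and the hopping term forces a constant phase. Finally, $d$ is determined by the minimizer and $\beta$ can be taken arbitrarily small. Together with Lemma 1 this gives statement 2. ∎

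## IV. Consequences for the quantum Hamiltonian

### A. Large bosonic filling

Fix $\kappa$, $\tau>0$ and $V$ as in the theorem. Write $\sqrt{r^j}=a_0+a_1p^j$, where $a_0,a_1>0$.

**Corollary 6.** *In every ground state of (1), for $z\ne0$ and uniformly in $N\ge N_0$,*

$$\frac1{Nn_b}\sum_x\langle b_x^\dagger b_{x+z}\rangle=a_0^2+a_1^2\sum_{a=1}^3e^{iQ_a\cdot z}+O\big(|z|n_b^{-1/4}\big),$$

$$\frac1{Nn_b^2}\sum_x\langle n_xn_{x+z}\rangle=1+d^2\sum_{a=1}^3e^{iQ_a\cdot z}+O\big(|z|n_b^{-1/4}\big),$$

*as $n_b\to\infty$. The constants here may depend on $V$.*

The proof is in Appendix E. On a torus of side $o(n_b^{1/4})$, the exact ground state thus has both orders across the whole sample. Its momentum distribution has weights tending to $a_0^2$ at zero and $a_1^2$ at each nesting vector.

### B. Mott insulating limit

For hard-core bosons with $t_b=0$, Eq. (1) is the Falicov-Kimball model.

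**Corollary 7.** *Let $n_b=1/4$ and $n_f=3/4$. For every sufficiently small $U_{bf}>0$ and every sufficiently large even torus, this model has exactly four ground states. In each of them the bosons fill one sublattice $\Lambda_j$.*

*Proof.* Here $r_x\in\{0,4\}$, so the $U_{bb}$ term in (2) is constant. We may therefore choose $U_{bb}$ so that $\kappa=7/6$. The point $(7/6,0)$ lies in $\mathcal R$, and the minimizers $r^j=4\cdot1_{\Lambda_j}$ are admissible configurations. By Lemma 1, each has a unique fermionic ground state. ∎

Reference [5] argued for this alternating insulator at strong interspecies coupling. For immobile bosons, it appears at arbitrarily weak coupling.

## V. Conclusions

In the window (5), the Kagome supersolid is the global minimizer of the unrestricted Hartree energy, and every defect costs at least the amount (6). The order also appears in the exact quantum ground state at large bosonic filling, and for immobile hard-core bosons.

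The results hold at zero temperature and for repulsive $U_{bf}$. In the window (5) the fermions are weakly perturbed, while the bosonic density is strongly modulated. We have not treated the weakly modulated states tabulated in Ref. [5] for specific mixtures, and we have not computed how small $V$ must be. At fixed finite $n_b$, Corollary 6 controls long but finite distances. It does not establish infinite-range order in infinite volume.

## Appendix A: Analysis of the Lindhard function

For fixed $V$, the sum (4) converges uniformly in real $q$ to the normalized Brillouin-zone integral. We use the integral for all estimates that carry an additive error. The integrand is

$$F=\frac{1+(\Omega^2-\xi\xi')/EE'}{2(E+E')}=\frac1{4E}+\frac1{4E'}-\Theta,\qquad\Theta=\frac{(\xi+\xi')^2}{4EE'(E+E')} .$$

Thus $0\le F\le1/(E+E')$ and $|\partial_{\xi'}^mF|\lesssim E'^{-m}/(E+E')$.

At displacement $p$ from a saddle, $\xi=\pm2xy(1+O(p^2))$, where $x,y$ are two of the $p_a$. The measure is $dx\,dy/4\pi^2$. It follows that $\int1/E=O(L^2)$ and $\int1/E^2=O(L/\Omega)$. The integral of $1/E$ is only $O(L)$ outside fixed neighborhoods of the saddles. The same holds on any strip $t\le|x|\le2t$ and on any annulus $t\le|p|\le2t$.

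### 1. Away from the nesting vectors

For (b), it suffices to treat $k$ and $k+q$ within $\varepsilon/2$ of saddles. These must be the same saddle.

If $\xi\xi'\ge0$, then $F\le\Omega^2/(2\min(E,E')^3)$, which integrates to $O(L)$. Otherwise one local coordinate changes sign, say from $x$ to $x'$. Then $\max(|x|,|x'|)$ lies between $|x-x'|/2$ and $|x-x'|$, and $x-x'$ is fixed by $q$. The strip estimate gives (b).

### 2. Coarse estimate near a nesting vector

Take $a=1$ and write $\Gamma(q)=\chi(Q_1)-\chi(Q_1+q)$. From now on $\xi'=\xi(k+Q_1+q)$. With $u=\cos(k_1/2)$ and $w=\cos((k_2-k_3)/2)$,

$$\xi(k)=-4u(u+w),\qquad\xi(k+Q_1)=-4u(u-w).$$

Up to $O(L)$, only $k$ within a small fixed distance $p_0$ of $Q_2$ or $Q_3$ contributes. There $(u,w)$ are local coordinates.

Fix a large $K$. The region $|p|\le K|q|$ contributes $O(L)$ by the annulus estimate, since $|p|$ or $|p+q|$ is comparable to $|q|$. In the region $|p|>K|q|$, $|u|>|w|/4$, we have $|\xi+\xi'|\ge8u^2-C|q||p|\gtrsim p^2$. This also contributes $O(L)$.

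Let $\mathcal K$ be the remaining cones. Let $I(t)$ be the integral of $1/E$ over $|u|\le|w|/4$, $t\le|p|\le p_0$, at both saddles. Doubling the aperture, or changing the radii by fixed factors, changes $I$ by $O(L)$. Hence

$$\chi(Q_1+q)=\tfrac12I(|q|)-\int_{\mathcal K}\Theta+O(L).$$

At $q=0$ we have $\Theta\lesssim1/(p^2+\Omega)$ on $\mathcal K$, which integrates to $O(L)$. Also

$$I(0)=\frac{8}{4\pi^2}\int_{\sqrt\Omega}^1\frac{dy}{2y}\ln\frac{y^2}\Omega+O(L)=\frac{\ln^2\Omega}{4\pi^2}+O(L).$$

This proves (a), and shows that $\Gamma(q)\ge-CL$.

We claim that $\Gamma(q)\ge cL^2$ when $|q_1|\ge\Omega^{19/20}$. If $|q|\ge\Omega^{1/40}$, this follows from $I(0)-I(|q|)\gtrsim L^2$. Otherwise consider the subset

$$|u|\le\Omega^{19/20}/100,\qquad\Omega^{1/50}\le|w|\le cp_0$$

of $\mathcal K$. On it $|\xi'|\ge10E$, so $\Theta\gtrsim1/E$. Its integral is at least $c\int w^{-1}\ln(w\Omega^{-1/20})\,dw\gtrsim L^2$.

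These bounds give (c) for $|q|\ge1/\ell$. Indeed, if $|q_1|<\Omega^{19/20}$, the positive terms in (c) are bounded by a constant.

### 3. Fine estimate

Let $|q|\le1/\ell$. We split the zone into three parts.

- Where $|u|>\Omega^{2/5}$, we have $E+E'\gtrsim\Omega^{4/5}$ along the segment from $0$ to $q$. The integral of $F$ changes by $O(|q|\Omega^{-4/5}L^2)=O(\Omega^{1/10}L^2)$.
- Where $|u|\le\Omega^{2/5}$ and $|w|<\Omega^{1/5}$, we have $|\nabla\xi'|\lesssim\Omega^{1/5}$. The change is $O(|q|\Omega^{1/5}L/\Omega)=O(\Omega^{1/10}L)$.
- On the rest, the integral of $1/E'$ changes only through a shift of the boundary, by $O(\Omega^{3/10})$. At $q=0$ we have $\Theta\lesssim|u|/|w|^3$, which integrates to $O(\Omega^{2/5})$.

The third part contains the set $|u|\le\Omega$, $|w|\ge1/2$, whose area is of order $\Omega$. On this set $E\lesssim\Omega$, $E'\lesssim\Omega+|q_1|$ and $|\xi+\xi'|\ge c|q_1|-C\Omega^{19/10}$. Keeping $\Theta$ only there, we get

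$$\Gamma(q)\ge c[q_1/\Omega]-C\Omega^{1/10}L^2.\tag{A1}$$

For $|q|\ge q_*=\Omega^{41/40}$, the error is $o(1)[q/\Omega]$.

For smaller $q$ we work on the finite torus. There $\Gamma$ is even, vanishes at zero, and has fourth derivatives $O(L^2\Omega^{-4})$. Therefore

$$\frac{\Gamma(q)}{|q|^2}=\frac{\Gamma(q_*q/|q|)}{q_*^2}+O\big(L^2q_*^2\Omega^{-4}\big).$$

With (A1), this gives $\Gamma(q)\ge c[q_1/\Omega]-o(1)[q/\Omega]$ for all $|q|\le1/\ell$.

It remains to add the term $cL^2[\ell q_1]$. For $|q_1|<\Omega^{19/20}$ we have $L^2[\ell q_1]\le[q_1/\Omega]$. For larger $|q_1|$ the coarse estimate supplies it. ∎

## Appendix B: Details of the fermionic lower bound

Let $H_r=h+V(r-1)$. We split $E_f=E_>+E_<$, with

$$E_>=-\tfrac12\operatorname{Tr}\sqrt{H_r^2+\Omega^2},\qquad E_<=\int_0^\infty\gamma(\omega)\operatorname{Tr}(\omega^2+H_r^2)^{-1}d\omega .$$

Here $\pi\gamma=\omega^2-\omega\sqrt{(\omega^2-\Omega^2)_+}$, so $0\le\gamma\le\min(\omega,\Omega)^2$. The splitting follows from $|t|=\frac2\pi\int_0^\infty t^2(t^2+\omega^2)^{-1}d\omega$.

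We use two facts repeatedly. First, each block contains equally many sites of every sublattice. Second, by translation and rotation symmetry, the diagonal of any function of $H_j$ is a constant plus a multiple of $r^j-1$. The constant drops out when paired with $\delta$, since $\sum_x\delta_x=0$.

### 1. High frequencies

Let $W$ be a potential with $|W|\le3V$. Put $\omega=\sqrt{t^2+\Omega^2}$, $G=(h+W-i\omega)^{-1}$ and $G_\circ=(h-i\omega)^{-1}$. By (3) and the resolvent identity,

$$\|G|x\rangle\|^2\lesssim\frac L\omega,\qquad\|(G-G_\circ)|x\rangle\|^2\lesssim\frac{V^2L}{\omega^3}.\tag{B1}$$

The gradient of $E_>$ with respect to $W$ is

$$\varrho_x(W)=-\frac1\pi\int_0^\infty\operatorname{Re}G_{xx}\,dt=\text{const}-(\chi W)_x+R_x(W).$$

The remainder comes from $G_\circ WGWG_\circ$, so $|R_x|\lesssim V^2L/\Omega$. The Hessian has kernel $\frac1\pi\int\operatorname{Re}G_{xy}^2\,dt$. By (B1) and the Schur test, it differs from $-\chi$ by $O(VL/\Omega)$ in norm.

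*From $s$ to $r$.* We use the inequality of Ref. [11] and separate interband from intraband terms as in Ref. [12]. With Pauli matrices $\sigma^z,\sigma^x$, set

$$\mathbf H=H_s\otimes\sigma^z+\Omega\sigma^x,\qquad\mathbf X=V\delta\otimes\sigma^z .$$

Let $P$ be the negative spectral projection of $\mathbf H$. Then $2E_>(r)$ is the minimum of $\operatorname{Tr}(\mathbf H+\mathbf X)(P+Y)$ over $0\le P+Y\le1$.

The constraint gives $Y^2\le Y^{++}-Y^{--}$, where the blocks refer to the sign of $\mathbf H$. In an eigenbasis of $\mathbf H$, with eigenvalues $\lambda_m$, this yields

$$\operatorname{Tr}\mathbf HY=\operatorname{Tr}|\mathbf H|(Y^{++}-Y^{--})\ge\sum_{\lambda_m>0>\lambda_n}(\lambda_m-\lambda_n)|Y_{mn}|^2 .$$

Use a fraction $1-L^{-1/2}$ of this energy to complete the square in the off-diagonal blocks. The result is the second-order Taylor term, multiplied by $(1-L^{-1/2})^{-1}$.

For the diagonal blocks we use Rumin's argument [13]. Let $Z$ be $Y^{++}$ or $-Y^{--}$. Then $0\le Z\le1$, and we call its site density $z_x$. By (B1), the site density of the projection onto $|\mathbf H|\le\lambda$ is at most $CL\lambda$. It is zero for $\lambda<\Omega$. The triangle inequality gives

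$$\operatorname{Tr}|\mathbf H|Z\ge\sum_x\int_0^\infty\big(\sqrt{z_x}-\sqrt{CL\lambda}\big)_+^2d\lambda\gtrsim\frac1L\sum_xz_x^2 .$$

Since $|\operatorname{Tr}\mathbf XZ|\le V\sum_x|\delta_x|z_x$, the remaining fraction $L^{-1/2}$ controls these blocks at a cost $CL^{3/2}V^2\|\delta\|^2$. Using $\|\chi\|\lesssim L^2$ and writing $W=V(s-1)$, we obtain

$$E_>(r)\ge E_>(s)+V\langle\varrho(W),\delta\rangle-\tfrac12V^2\langle\delta,\chi\delta\rangle-CL^{3/2}V^2\|\delta\|^2.\tag{B2}$$

*Locality of the remainder.* Fix $x$ and let $j=J(x)$. Put $W^j=V(r^j-1)$, and let $G_j$ be its resolvent. The difference $W'=W-W^j$ vanishes where $J=j$, and

$$G=G_j-G_jW'G_j+G_jW'GW'G_j .$$

So the integrand of $R_x(W)-R_x(W^j)$ is bounded by a constant times

$$\sum_{y:\,J(y)\ne j}\Big(V\big|(G_j)_{xy}^2-(G_\circ)_{xy}^2\big|+\frac{V^2}\omega|(G_j)_{xy}|^2\Big).$$

The commutator of $h$ with the distance from $x$ is bounded. Hence the first bound in (B1) remains true with the weight $1+\omega|x-y|$. By the Cauchy-Schwarz inequality, the summand, multiplied by this weight and summed over all $y$, is $O(V^2L/\omega^2)$.

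The summand depends only on $y-x$ and on the sublattice of $x$ relative to $\Lambda_j$. Also $\#\{x:J(x)\ne J(x+z)\}\lesssim(1+\Omega|z|)D$. Therefore

$$\sum_x\big|R_x(W)-R_x(W^{J(x)})\big|\lesssim\frac{V^2L}\Omega D.\tag{B3}$$

The same bound holds when both potentials are multiplied by $\alpha\in[0,1]$.

Now $E_>(s)=\text{const}-\frac12\langle W,\chi W\rangle+\int_0^1\langle W,R(\alpha W)\rangle\,d\alpha$. By (B3), the last term differs from its value at $r^0$ by $O(V^3LD/\Omega)=o(V^2)D$.

In the linear term of (B2), replace $R_x(W)$ by $R_x(W^{J(x)})$. By (B3) and the pointwise bound on $R$, this costs at most $V^2\|\delta\|^2+C(V^2L/\Omega)^2D$. Thus $E_>$ obeys the inequality of Proposition 3, with a coefficient $\eta_>=O(VL/\Omega)$.

### 2. Low frequencies

Put $B_j=(\omega^2+H_j^2)^{-1}$ and $A=\beta L^2+L$. Lemma 1 gives $B_j\lesssim(\omega^2+V^2+h^2)^{-1}$. With (3), it follows that

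$$\int\gamma\,(B_j)_{yy}\,d\omega\lesssim\Omega^2L^2,\qquad\int\gamma\,(B_j^2)_{yy}\,d\omega\lesssim A.\tag{B4}$$

For any real matrix $\Psi$ with rows $\Psi_y$, completing the square gives

$$\operatorname{Tr}(\omega^2+H_r^2)^{-1}\ge\sum_y\big(2\Psi_{yy}-\omega^2\|\Psi_y\|^2-\|(H_r\Psi)_y\|^2\big).\tag{B5}$$

We choose $\Psi=\sum_j\theta_jB_j$. Here $\theta_j$ is the indicator of $J=j$, convolved with a smooth probability kernel of radius $\ell_0=V^{-3/4}$.

Call the sites within $2\ell_0$ of a different label the *collar*. Each pair of adjacent blocks with different labels produces $O(\ell\ell_0)$ collar sites. It also produces at least $\ell^2$ label mismatches under a shift of length $\ell$. So the collar has $O(D\ell_0/\ell)$ sites.

*Bulk.* Outside the collar, with $j=J(y)$, the summand in (B5) is exactly

$$(B_j)_{yy}-2V\delta_y(H_jB_j^2)_{yy}-V^2\delta_y^2(B_j^2)_{yy}.\tag{B6}$$

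Sum (B6) over all sites and integrate against $\gamma$. The first term gives $E_<(r^0)$. The third is at least $-CAV^2\|\delta\|^2$. The second has the form $V^2\eta_<\langle s-1,\delta\rangle$.

To bound $\eta_<$, use $H_jB_j^2=\operatorname{Im}(H_j-i\omega)^{-2}/2\omega$. For $\omega\ge V$, the resolvent identity shows that its diagonal differs from the constant free value by $O(VL/\omega^3)$. For $\omega<V$ the diagonal is $O(L/V^2)$. Hence $|\eta_<|\lesssim A$.

*Collar.* Since $\sum_j\theta_j=1$,

$$h\Psi=\sum_j\theta_jhB_j+\sum_j(h\theta_j-\theta_jh)(B_j-B_0).\tag{B7}$$

If we omit the last sum, (B4) bounds the integrated summand of (B5) by $C(\Omega^2L^2+AV^2\delta_y^2)$. The same bound holds for (B6).

In the last sum, separate the parts even and odd in the hopping direction. The even part contains second differences of $\theta_j$. Its squared row norm integrates to $O(\ell_0^{-4}A)$, which is negligible. Each row of the odd part is a combination of rows of $(\sin k_a)(B_j-B_0)$, with coefficients $O(1/\ell_0)$. We claim that

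$$\int\gamma\,\big\|\big((\sin k_a)(B_j-B_0)\big)_y\big\|^2d\omega\lesssim V^{-3/2}\Omega^2L^2.\tag{B8}$$

By periodicity, it suffices to average the squared norms of the $4\times4$ momentum blocks. Translations act on these blocks by signs, so $B_j-B_0$ involves only the off-diagonal entries of $B_0$. There are three cases.

(i) All four levels obey $|\xi_\alpha|\ge V^{3/4}$. These blocks contribute at most $C\Omega^2\int L(\omega+V^{3/4})^{-3}d\omega$, which satisfies (B8).

(ii) The momentum is within $V^{1/4}$ of some $Q_\alpha$. Then $|\sin k_a|\lesssim V^{1/4}$, and (B4) gives a contribution $O(V^{1/2}A)$.

(iii) Otherwise, relabel so that $|\xi_0|<V^{3/4}$ and $|C_1|$ is the smallest of the $|C_a|$. Then $|C_2|,|C_3|\gtrsim V^{1/4}$, and one of them is of order one. So $|C_1|\lesssim V^{1/2}$. From $\xi_0+\xi_a=-8C_a^2$ we get

$$|\xi_0+\xi_1|\lesssim V^{1/4}|\xi_0|,\qquad|\xi_2|,|\xi_3|\gtrsim V^{1/2}.$$

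Compare the block with

$$H'=\begin{pmatrix}\xi_0&\Delta\\\Delta&-\xi_0\end{pmatrix}\oplus\operatorname{diag}(\xi_2,\xi_3),$$

whose square is diagonal. Let $G,G'$ be the two resolvents at $i\omega$, and let $T$ be the difference of the two matrices. The bounds above and Lemma 1 give $\|G'TG'\|\lesssim V^{1/4}\|G'\|$ and $\|TG\|\lesssim1$. Since $G-G'=-G'TG'(1-TG)$, the off-diagonal part of $GG^*$ is $O(V^{1/4})\|GG^*\|$. This case also contributes $O(V^{1/2}A)$.

This proves (B8). As $\ell_0^{-2}=V^{3/2}$, the last sum in (B7) also costs $O(\Omega^2L^2)$ per collar site. The total collar cost is at most $CAV^2\|\delta\|^2$ plus

$$C\Omega^2L^2\frac{\ell_0}\ell D\lesssim V^2\,V^{0.15-2.9\beta}L^2D=o(V^2)D .$$

Adding the two frequency ranges proves Proposition 3, with $\eta=\eta_>+\eta_<$. Both coefficients are continuous in $d$. ∎

## Appendix C: Analysis of the Landau function

Expand $\sqrt\rho$ in the four modes, with mean $v\ge0$ and amplitudes $y_1,y_2,y_3$. Define

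$$Y=y^2=\tfrac13\sum_ay_a^2\quad(y\ge0),\qquad m=\langle\rho\rangle=v^2+3Y,\qquad t=2vy+2Y .$$

Direct expansion gives

$$\operatorname{Var}\rho=3t^2-24v(y^3-y_1y_2y_3)-\tfrac23\sum_{a<b}(y_a^2-y_b^2)^2.\tag{C1}$$

Both subtracted terms are nonnegative. They vanish when the $|y_a|$ are equal and $y_1y_2y_3\ge0$. With $k=\kappa-1$, they contribute nonnegatively to $e-\nu m$. The remaining part is

$$\tfrac12m^2-\nu m+3\tau Y-\tfrac32kt^2+\mu\big(\tfrac14t^2-tY+4Y^2-mY\big).\tag{C2}$$

The last bracket vanishes identically, so $\mu$ is arbitrary. We choose $\mu=6k(1+\zeta)$ and regard (C2) as a quadratic polynomial in three independent variables. By (5), it is stationary at

$$m=1,\qquad t=d(\kappa,\tau),\qquad Y=\frac{\zeta^2}{1+3\zeta^2},$$

provided $\nu=1-\mu\zeta^2/(1+3\zeta^2)$. Its Hessian in $(m,t,Y)$ is

$$\begin{pmatrix}1&0&-\mu\\0&3k\zeta&-\mu\\-\mu&-\mu&8\mu\end{pmatrix}.$$

This is positive definite exactly when $8>\mu(1+1/(3k\zeta))$, which is the inequality in (5).

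The only minima are therefore the four $r^j$. Equations (C1) and (C2) give quadratic growth near them and as $m\to\infty$. Compactness gives the lemma. ∎

## Appendix D: Details of the rigidity estimate

### 1. Reduction to the Landau function

Let $\bar r$ be the average of $r$ over the translations $2z_1e_1+2z_2e_2$ with $0\le z_1,z_2<R$. Let $A(q)$ be the Fourier multiplier of this average. Let $|q|_*$ be the distance from $q$ to $\{Q_0,\dots,Q_3\}$. Then $|q|_*^2|A|^2\lesssim R^{-2}(1-|A|^2)$.

The cell $\{x,x+e_1,x+e_2,x+e_3\}$ meets each sublattice once. Let $\rho(x)$ be the four values of $\bar r$ on it. The cell mean has multiplier $a(q)=(1+\sum_be^{iq_b})/4$. Let $j(x)$ minimize $|\rho(x)-r^j|$, and put

$$P=\sum_x|\rho(x)-r^{j(x)}|^2 .$$

The hopping term of $\mathcal M$ is convex in $r$, so replacing $r$ by $\bar r$ does not raise it. Its symbol, acting on $\sqrt{\bar r}$, is $\tau'(6-2\sum_b\cos q_b)/8$. This differs from $\tau'(1-|a|^2)$ by $O(\tau'|q|_*^2)$, because the difference is even and vanishes at every $Q_\alpha$. The hopping term is therefore at least

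$$\tau'\sum_x\operatorname{Var}\sqrt{\rho(x)}-C\tau'\sum_{x,b}\big(\sqrt{\bar r_x}-\sqrt{\bar r_{x+2e_b}}\big)^2 .$$

If $\tau=0$ there is no error term. Otherwise $1-d$ is bounded below. Where $\bar r_x\ge(1-d)/2$, each square is at most $C(\bar r_x-\bar r_{x+2e_b})^2$. On the $O(P)$ other sites it is at most $\alpha+\alpha^{-1}(\bar r_x-\bar r_{x+2e_b})^2$, for any $\alpha>0$. The error is thus at most $C\alpha P+C_\alpha R^{-2}(\|r\|^2-\|\bar r\|^2)$.

We fix $\alpha$ small and then $R$ large. Summing Lemma 4 over all cells gives, with the unitary Fourier transform,

$$\mathcal M(r)-\mathcal M(r^0)\ge cP+\frac12\sum_q\Big(\tfrac12(1-|A|^2)+\kappa'(1-|a|^2)|A|^2-g'\chi\Big)|\hat\phi(q)|^2.\tag{D1}$$

Take $\varepsilon\ll1/R$. The constants below do not depend on $\varepsilon$. Let $Z$ be $P$ plus the sum of $|\hat\phi|^2$ outside the three discs of radius $\varepsilon$ about $Q_1,Q_2,Q_3$. For a length $l\ge\ell$, define

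$$S_l=\sum_{b=1}^3\sum_{|q|<\varepsilon}[lq]\,|\hat\phi(Q_b+q)|^2,\qquad K_l=\sum_{b=1}^3\sum_{|q|<\varepsilon}[lq_b]\,|\hat\phi(Q_b+q)|^2 .$$

Outside the discs, Lemma 2(b) shows that the bracket in (D1) is at least $\frac12(1-|aA|^2)-o(1)$. Each $r^j$ has cell mean one, so $P\gtrsim\sum_q|aA\hat\phi|^2$. Inside the discs, the bracket at $Q_b+q$ is at least $g'(\chi(Q_b)-\chi(Q_b+q))-C|q|^2$, and $|q|^2\le\varepsilon^2[\ell q]$. Lemma 2(c) now gives

$$\mathcal M(r)-\mathcal M(r^0)\ge c\big(Z+K_\ell+L^{-2}K_{1/\Omega}\big)-(C\varepsilon^2+o(1))S_\ell-o(L^{-2})S_{1/\Omega}.\tag{D2}$$

### 2. From three directions to all directions

Define local amplitudes by $\hat m_b(q)=a(q)A(q)\hat\phi(Q_b+q)$. These are the three nonconstant Fourier coefficients of $\rho(x)$. With $\sigma_b(x)=\sigma_b^{j(x)}$, we have $\|m_b-d\sigma_b\|^2\le P$.

Let $T_z$ denote translation by $z$. Let $\mathcal N_b(z)$ count the sites where $\sigma_b\ne T_z\sigma_b$. Then $\mathcal N_b(z)$ and $\|m_b-T_zm_b\|^2$ bound each other, up to constant factors and an added $O(P)$.

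The multiplier $a$ vanishes at $Q_1,Q_2,Q_3$. Hence the momenta $|q|\ge\varepsilon$ contribute at most $CZ'$ to $\|m_b-T_zm_b\|^2$, where $Z'=Z+\varepsilon^2S_\ell$. Parseval's identity gives

$$\mathcal N_b(te_b)\lesssim Z'+K_l\quad(|t|\lesssim l),\qquad\mathcal N_b(z)\lesssim Z'\quad(|z|=1).\tag{D3}$$

The next step is in the spirit of linearity testing [14]. Regard the signs as elements of $\mathbb Z_2$, so that $\sigma_1=\sigma_2+\sigma_3$. Put

$$\partial_1=1+T_{te_1},\qquad\partial_2=1+T_{te_2},\qquad\partial_3=1+T_{-te_3}.$$

Modulo two, $\partial_3=\partial_2+T_{te_2}\partial_1$ and $\partial_2^2=1+T_{2te_2}$. Therefore

$$(1+T_{2te_2})\sigma_1=T_{te_2}\partial_2(\partial_1\sigma_1)+\partial_3(\partial_2\sigma_2)+\partial_2(\partial_3\sigma_3).$$

This yields $\mathcal N_1(2te_2)\le2\sum_b\mathcal N_b(te_b)$, and the same holds with the indices permuted. Every lattice vector has the form $2te_1+2t'e_2+O(1)$. So (D3) implies

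$$\max_{|z|\lesssim l}\mathcal N_b(z)\lesssim Z'+K_l.\tag{D4}$$

For $|q|<\varepsilon$ we have $|aA|\ge1/2$, and the average of $|1-e^{iq\cdot z}|^2$ over $|z|\le l$ is at least $c[lq]$. Thus (D4) gives $S_l\lesssim Z'+K_l$. For small $\varepsilon$ it follows that

$$S_\ell\lesssim X:=Z+K_\ell,\qquad S_{1/\Omega}\lesssim X+K_{1/\Omega}.$$

Fix $\varepsilon$ small and then take $V$ small. The right side of (D2) is then at least $c(X+L^{-2}K_{1/\Omega})$.

### 3. Choice of the labeling

In each block let $J$ be the most frequent value of $j(x)$. The number of sites in the block with $j\ne J$ is at most the number of ordered pairs with different labels, divided by the block size. By (D4), there are $O(X)$ such sites in total.

Since $|1-A|\lesssim|q|_*$, we also have $\|r-\bar r\|^2\lesssim Z'\lesssim X$. Hence $\|\delta\|^2\lesssim X$. Applying (D4) with $l=1/\Omega$ gives $D\lesssim X+K_{1/\Omega}$. This proves Proposition 5. ∎

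## Appendix E: Details of the quantum estimate

At fixed $V,\kappa,\tau$ we have $t_b\propto1/n_b$ and $U_{bb}\propto1/n_b^2$. After a constant shift, the fermionic hopping in (1) is $h$ and the bosonic terms read

$$t_b\sum_{\langle xy\rangle}(b_x-b_y)^\dagger(b_x-b_y)+\frac{U_{bb}}2\sum_xn_x^2 .$$

Putting all bosons in a minimizing orbital, with the corresponding Fermi sea, gives energy at most $\min\mathcal E+O(N/n_b)$.

Write a ground state as a fermion-valued function $\Phi(n)$ of the occupations. For a configuration $n'$ with one boson fewer, put $\Phi_x(n')=\Phi(n'+1_x)$ and $\alpha_x=\sqrt{n'_x+1}$. Then

$$|\alpha_x\Phi_x-\alpha_y\Phi_y|^2=(\alpha_x-\alpha_y)\big(\alpha_x|\Phi_x|^2-\alpha_y|\Phi_y|^2\big)+\alpha_x\alpha_y|\Phi_x-\Phi_y|^2 .$$

Summed over $n'$, the left side is $\|(b_x-b_y)\Phi\|^2$. The first term on the right sums to at least $\langle(\sqrt{n_x}-\sqrt{n_y})^2-\sqrt{n_x}-\sqrt{n_y}\rangle$. Using $\sum_x\sqrt{n_x}\le N\sqrt{n_b}$, we find

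$$\langle\mathcal E(\sqrt n)\rangle-\min\mathcal E+t_b\sum_{\langle xy\rangle}\sum_{n'}\alpha_x\alpha_y|\Phi_x-\Phi_y|^2\lesssim Nn_b^{-1/2}.$$

Apply (6) to each configuration $r=n/n_b$. This gives $\langle\|\delta\|^2+D\rangle\lesssim Nn_b^{-1/2}$. Replace $r$ first by $s$, and then $s_{x+z}$ by $r^{J(x)}_{x+z}$. The spatial averages of $\langle r_xr_{x+z}\rangle$ and $\langle\sqrt{r_xr_{x+z}}\rangle$ then take their Kagome values up to $O(|z|n_b^{-1/4})$. This proves the density formula.

The probability that $r_x\le(1-d)/2$ is at most $C\langle\delta_x^2\rangle$. When neither end of a bond has such a low density, $t_b\alpha_x\alpha_y\gtrsim1$. So the bond average of $\|\Phi_x-\Phi_y\|^2$ is $O(n_b^{-1/2})$. By the triangle inequality, the average of $\|\Phi_x-\Phi_{x+z}\|^2$ is $O(|z|^2n_b^{-1/2})$. Finally, for $x\ne y$,

$$\Big|\langle b_x^\dagger b_y\rangle-\big\langle\sqrt{n_x(n_y+1)}\big\rangle\Big|\le\langle n_x(n_y+1)\rangle^{1/2}\,\|\Phi_x-\Phi_y\| .$$

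Averaging over $x$ with $y=x+z$ completes the proof of Corollary 6. ∎
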